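\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Integration of Holomorphic Lie Algebroids\\ over Complex Spaces and Banach Manifolds}
\author{Claude}
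\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a holomorphic Lie algebroid over an arbitrary complex space, or over a complex Banach manifold, is integrable. For a reduced space or a Banach manifold, the condition is that the Crainic--Fernandes monodromy be uniformly discrete. Equivalently, the underlying real Lie algebroid must be integrable, after pullback to an equivariant resolution if the base is singular. For finite-dimensional manifolds this is the theorem of Laurent-Gengoux, Sti\'enon and Xu. Over a non-reduced base there is exactly one further obstruction, which is defined on the second homotopy groups of the source fibers. As an application, every locally free involutive sheaf of vector fields on a complex space is integrable.
\end{abstract}

\tableofcontents

\section{Introduction}

A Lie algebroid need not come from a Lie groupoid. Building on the path space construction of Cattaneo and Felder \cite{CaF}, Crainic and Fernandes \cite{CF} showed that a real Lie algebroid is integrable precisely when its monodromy groups are locally uniformly discrete. Laurent-Gengoux, Sti\'enon and Xu \cite{LSX} then proved that a complex structure adds no obstruction: a holomorphic Lie algebroid $A$ is integrable as soon as its underlying real Lie algebroid $A_R$ is. Their method was extended to multiplicative tensors of all types by Bursztyn and Drummond \cite{BD}, and a counterpart for generalized complex structures was found by Bailey and Gualtieri \cite{BG}. In all these results the base is a finite-dimensional manifold.

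Complex geometry soon leads outside this setting. The degeneracy loci of an anchor are invariant subspaces which may be singular or non-reduced, and foliations are routinely studied on singular varieties. The proof in \cite{LSX} starts from a real Lie groupoid and ends with the Newlander--Nirenberg theorem. Over a singular space there is no real Lie groupoid to start from. A local embedding does not supply one, because the extended bracket satisfies the Jacobi identity only modulo the ideal of the space. On Banach manifolds the Newlander--Nirenberg theorem is false \cite{Patyi}. This leads to

\begin{quote}
\textbf{Problem 1.} If the base is a reduced complex space or a complex Banach manifold, is the integrability of $A$ still decided by real data?
\end{quote}

Theorem~\ref{thm:main} says that it is. The algebroid $A$ is integrable if and only if it satisfies the Crainic--Fernandes condition, and if and only if the real Lie algebroid $(\mu^*A)_R$ is integrable. Here $\mu$ is the identity if the base is a manifold, of any dimension, and an equivariant resolution if it is singular. No normality or equidimensionality is assumed, and the groupoid is constructed over the singular space itself.

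Real data cannot detect nilpotent functions, so a second question remains.

\begin{quote}
\textbf{Problem 2.} Suppose that $A$ is integrable over the reduction $X_\red$ of a complex space $X$. What obstructs its integrability over $X$?
\end{quote}

We attach to each $x\in X$ a homomorphism $\partial_x$ from the second homotopy group of the source fiber at $x$ to the completed stalk of $A$. Theorem~\ref{thm:nonred} shows that these homomorphisms are the only further obstruction. Example~\ref{ex:nil} shows that the obstruction can first appear at any infinitesimal order. Together the two theorems settle the integration problem over all complex spaces. As an application, we extend Debord's theorem on almost injective Lie algebroids \cite{Debord} to singular and non-reduced bases.

We build the groupoid from finite words in the flows of constant sections. The parameters of these words range over arbitrary germs of spaces, which keeps track of the structure sheaf. Several ingredients come from earlier work. Presenting a groupoid by words goes back to Mal'cev and was developed by Fernandes and Michiels \cite{FM}; see also the bisubmersions of \cite{AS,TZ}. Solving the Maurer--Cartan equation by an ordinary differential equation is the method of \cite{Yud,SS,CMS}. The use of a lower bound for periods of closed orbits is taken from \cite{CF}. For real Banach Lie algebroids, flows and homotopies were recently studied by Pelletier and Schmeding \cite{PS}, and \emph{local} integrability was proved by Shaltut \cite{Sha}. For Banach Lie algebras the global criterion is due to van Est and Korthagen \cite{vEK}. We know of no earlier global criterion for general Lie algebroids over singular or Banach bases.

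We use the following notation. The letter $S$ denotes a space or a germ of a space, with base point $o$, and $Y(S)$ is the set of germs at $o$ of holomorphic maps $S\to Y$. The letter $B$ denotes an open subset of a complex Banach space, a ball about $0$ unless the context says otherwise. We write $\Theta_X$ for the sheaf of derivations of $\cO_X$, and $\cA$ for the sheaf of holomorphic sections of $A$.

\section{Holomorphic Lie algebroids and Maurer--Cartan forms}

\subsection{Holomorphic Lie algebroids}

We treat two cases together.
\begin{itemize}
\item[(F)] $X$ is a second countable Hausdorff complex space, possibly singular and non-reduced. ``Space'' means complex space, and all vector spaces are finite-dimensional.
\item[(B)] $X$ is a Hausdorff complex Banach manifold. ``Space'' means complex Banach manifold, and vector bundles have Banach fibers. Such an $X$ counts as reduced.
\end{itemize}
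Spaces other than $X$ may fail to be Hausdorff. A \emph{submersion} is a holomorphic map locally isomorphic to a projection $S\times B\to S$.

\begin{defn}
A \emph{holomorphic Lie algebroid} is a holomorphic vector bundle $A\to X$ with a $\CC$-bilinear Lie bracket on $\cA$ and an $\cO_X$-linear, bracket-preserving anchor $\rho:\cA\to\Theta_X$, having the following local form. The space $X$ is covered by \emph{charts} $U$, each a closed subspace of an open subset of a Banach space $E$ (the whole open subset in case (B)), such that $A|_U=U\times V$ and
\[
[\xi,\eta]=d\eta(\rho\xi)-d\xi(\rho\eta)+c(\xi,\eta),
\]
where $\rho$ and $c$ are holomorphic maps from $U$ to the spaces of bounded linear maps $V\to E$ and bounded alternating maps $V\times V\to V$.
\end{defn}

In case (F) the local form is equivalent to the Leibniz rule. In case (B) it is the \emph{first-order} condition, which the Lie algebroid of any Banach Lie groupoid satisfies \cite[Proposition 2.5]{Sha}. After shrinking a chart, we extend $\rho$ and $c$ to the ambient open set and denote their derivatives by $\rho'$ and $c'$. For $u,v,w\in V$, the following identities hold on $U$:
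\begin{equation}\label{eq:jacobi}
\rho'(\rho u)v-\rho'(\rho v)u=\rho\,c(u,v),\qquad
\sum_{\text{cyclic}}\big(c'(\rho u)(v,w)+c(u,c(v,w))\big)=0 .
\end{equation}
If $X$ is a manifold, the same data $(\rho,c)$ define the underlying real Lie algebroid $A_R$. In case (F), derivations preserve the nilradical, so $A$ restricts to a holomorphic Lie algebroid $A_\red$ over $X_\red$.

We use the theory of ordinary differential equations in the following form (see \cite{Kaup} for complex spaces). Let a vector field on a space depend holomorphically on the time $\tau$ and on parameters in a space $P$, and let the initial value depend holomorphically on $P$. If the trajectory for one parameter $p$ exists for $0\le\tau\le1$, then there is a unique holomorphic solution near $\{p\}\times[0,1]$ in $P\times\CC$. Indeed, one solves the equation in an ambient open set. Along the solution, the defining equations of the space satisfy a homogeneous linear equation, so they remain zero. Uniqueness follows by comparing Taylor coefficients in $\tau$.

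\subsection{Maurer--Cartan forms}

Let $P\to S$ be a submersion. Forms on $P$ and the differential $d$ are always relative to $S$.

\begin{defn}
A \emph{Maurer--Cartan form} on $P\to S$ consists of a holomorphic map $t:P\to X$ and a holomorphic $1$-form $\theta$ with values in $t^*A$ such that, in every chart,
\begin{equation}\label{eq:MC}
dt=\rho(t)\theta,\qquad d\theta+\tfrac12c(t)(\theta,\theta)=0 .
\end{equation}
We call the form, and the submersion, \emph{principal} if $\theta:T_{P/S}\to t^*A$ is an isomorphism.
\end{defn}

Equations \eqref{eq:MC} say that $T_{P/S}\to A$ is a morphism of Lie algebroids. They are independent of the chart and stable under pullback.

\begin{lem}\label{lem:ode}
Let $(t_0,\theta_0)$ be a Maurer--Cartan form on $P\to S$ with $t_0$ mapping into a chart $U$. Let $a$ be a $V$-valued holomorphic function near $P\times[0,1]$ in $P\times\CC$. Consider the equations
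\begin{equation}\label{eq:ode}
\partial_\tau t_\tau=\rho(t_\tau)a,\qquad
\partial_\tau\theta_\tau=da-c(t_\tau)(a,\theta_\tau),
\end{equation}
and suppose that the first has a solution in $U$ for $0\le\tau\le1$. Then $\Theta=\theta_\tau+a\,d\tau$ is a Maurer--Cartan form over $S$ near $P\times[0,1]$. It is the only one with initial value $(t_0,\theta_0)$ and $\Theta(\partial_\tau)=a$.
\end{lem}

\begin{proof}
The second equation is linear, so it can be solved as long as the first. On $P\times\CC$ put $D=dt-\rho\Theta$ and $R=d\Theta+\frac12c(\Theta,\Theta)$. The system \eqref{eq:ode} is equivalent to $\iota_{\partial_\tau}D=0$ and $\iota_{\partial_\tau}R=0$, which proves uniqueness. Since $t$ factors through $U$, we may apply \eqref{eq:jacobi} to obtain
\[
dD=-\rho'(D)\wedge\Theta-\rho R,\qquad
dR=\tfrac12c'(D)(\Theta,\Theta)+c(R,\Theta).
\]
Contracting with $\partial_\tau$ gives a homogeneous linear differential equation in $\tau$ for $(D,R)$. Its initial value is zero, so $D=R=0$.
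\end{proof}

\begin{lem}\label{lem:dev}
Let $(t,\theta)$ be a Maurer--Cartan form on $S\times B\to S$. Let $Q\to S$ be principal, with form $(t_Q,\theta_Q)$, and let $q$ be a section such that $t_Q\circ q=t|_{S\times0}$. Then there is a unique germ at $(o,0)$ of a map $h:S\times B\to Q$ over $S$ which restricts to $q$ on $S\times 0$ and pulls $(t_Q,\theta_Q)$ back to $(t,\theta)$. If $(t,\theta)$ is principal, $h$ is an isomorphism of germs.
\end{lem}

\begin{proof}
Work in a chart. Let $r(p,b,\tau)=(p,\tau b)$ for $p\in S$, and put $a=(r^*\theta)(\partial_\tau)$. Solve $\partial_\tau H=\theta_Q^{-1}(a)$ with $H_0=q$. As $a$ vanishes for $b=0$, the solution exists on $[0,1]$ for small $b$, and it equals $q$ for $b=0$.

The Maurer--Cartan forms $H^*\theta_Q$ and $r^*\theta$ have the same initial value and the same $\partial_\tau$-component. They agree by Lemma~\ref{lem:ode}, so $h=H_1$ is as required. For any other such $h$, the map $h\circ r$ solves the same initial value problem, which gives uniqueness. If both forms are principal, exchanging their roles produces an inverse.
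\end{proof}

\subsection{Holomorphic Lie groupoids and monodromy}

\begin{defn}
A \emph{holomorphic Lie groupoid} $\Gamma\toto X$ is a groupoid in the category of spaces whose source map $s$ is a submersion. Its Lie algebroid is the restriction of $T_{\Gamma/X}$ to the units, with the bracket of right-invariant vector fields and the anchor $dt$, where $t$ is the target map. We call $A$ \emph{integrable} if it arises in this way.
\end{defn}

An identification of the Lie algebroid of $\Gamma$ with $A$ is the same as a right-invariant principal Maurer--Cartan form $(t,\theta)$ on $s:\Gamma\to X$.

As usual, $\Gamma$ need not be Hausdorff. The source fibers $\Gamma_x$ are manifolds, and they are always Hausdorff. Indeed, if a sequence $g_n$ in $\Gamma_x$ has limits $g$ and $g'$, then $t(g)=t(g')$, and the constant sequence $g_n^{-1}g_n=1_x$ converges to $g^{-1}g'$. Points are closed, so $g=g'$.

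Equations \eqref{eq:MC} also make sense for smooth pairs $(t,\theta)$ on a real manifold. A map into $X$ is called smooth if it is smooth as a map into the ambient space of each chart. The uniqueness part of Lemma~\ref{lem:ode} holds for such pairs, with the same proof. Following \cite{CF}, an \emph{$A$-path} is a smooth Maurer--Cartan form on $[0,1]$. An \emph{$A$-homotopy} is one on $[0,1]^2$ whose pullbacks to the sides $\tau=0$ and $\tau=1$ vanish. Homotopy of $A$-paths is the equivalence relation generated by $A$-homotopies. Reparametrization does not change the homotopy class.

\begin{defn}
We say that $A$ has \emph{uniformly discrete monodromy} if the zero section has a neighborhood in $A$ containing no nonzero $v\in\ker\rho_x$, for any $x\in X$, whose constant $A$-path is homotopic to the zero path.
\end{defn}

On a finite-dimensional manifold, this is the condition of \cite[Theorem 4.1]{CF} for $A_R$; compare \cite[Theorem 4.2]{Mein}.

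Let $M$ be a real or complex Hausdorff manifold with a principal Maurer--Cartan form. A \emph{lift} of an $A$-path is a path in $M$ along which $(t,\theta)$ pulls back to it. We call $M$ \emph{complete} if, for every $m\in M$, every $A$-path starting at $t(m)$ has a lift starting at $m$. Covering spaces of a complete $M$ are complete.

\begin{lem}\label{lem:complete}
The source fibers of a real or holomorphic integration of $A$ are complete. In a complete manifold, lifts of homotopic $A$-paths with the same initial point have the same end point.
\end{lem}

\begin{proof}
Near each time, an $A$-path has a lift through a unit. Right translates of lifts are lifts, so finitely many local lifts can be joined into a global one.

Given an $A$-homotopy, lift each of its paths from the same point of $M$. By the uniqueness in Lemma~\ref{lem:ode}, the resulting map $[0,1]^2\to M$ pulls $\theta$ back to the given homotopy. As $\theta$ is invertible, this map is constant on the side $\tau=1$.
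\end{proof}

\subsection{Smooth models}

An \emph{action} of $A$ on a holomorphic map $\mu:Y\to X$ is an $\cO_X$-linear, bracket-preserving lift of the vector fields $\rho(\xi)$ to $Y$. It makes $\mu^*A$ a holomorphic Lie algebroid with structure functions $c\circ\mu$.

\begin{defn}
Let $X$ be reduced. A \emph{smooth model} for $A$ is a map $\mu:Y\to X$ of one of two kinds. Either $X$ is a manifold and $\mu=\id$, or we are in case (F) and $\mu$ is a proper surjective holomorphic map from a complex manifold, equipped with an action of $A$.
\end{defn}

\begin{lem}\label{lem:res}
Smooth models exist.
\end{lem}

\begin{proof}
By functorial resolution \cite[Theorem 3.45]{Kollar}, a reduced complex space has a proper resolution $\mu:Y\to X$ which is an isomorphism over the smooth locus and whose formation commutes with pullback along submersions. The local flow $\phi:U\times\Delta\to X$ of a vector field, with $\Delta$ a disc, is a submersion. The pullbacks of $\mu$ along $\phi$ and along the projection to $U$ are therefore both the resolution of $U\times\Delta$. Hence $\phi$ lifts to $\mu^{-1}(U)\times\Delta$, and the vector field lifts to $Y$. Lifts are unique, since $\mu$ is an isomorphism on a dense open subset of $Y$. Lifting is thus linear and preserves brackets.
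\end{proof}

\section{Integration}

\subsection{The groupoid of words}

Fix a cover of $X$ by charts $U_\alpha$ with fibers $V_\alpha$, countable in case (F). A \emph{letter} of type $\alpha$ is a pair $\ell=(x,v)\in U_\alpha\times V_\alpha$ such that the trajectory of $\rho v$ from $x$ stays in $U_\alpha$ for $0\le\tau\le1$. Its source $s(\ell)$ is $x$, its target $t(\ell)$ is the end of the trajectory, and its inverse is $\ell^{-1}=(t(\ell),-v)$. These letters form an open subspace $L_\alpha$ of $U_\alpha\times V_\alpha$.

A \emph{word} is a nonempty string $w=\ell_n\cdots\ell_1$ with $s(\ell_{i+1})=t(\ell_i)$. It is determined by its types, its source and its vectors $v_1,\dots,v_n$. The words of given types thus form an open subspace of $U_{\alpha_1}\times V_{\alpha_1}\times\dots\times V_{\alpha_n}$. Let $W$ be the disjoint union of all these spaces.

Start from the pair $(s,0)$ and apply Lemma~\ref{lem:ode} with $a=v_1,\dots,v_n$ in turn. This defines a Maurer--Cartan form $(t,\theta)$ on the submersion $s:W\to X$. Along the zero section of $L_\alpha$ we have $\theta=dv$, so $L_\alpha$ is principal near its zero section.

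A \emph{family} is a map $w:S\times B\to W$ whose source does not depend on the $B$-variable. We write $\theta_w$ for the pullback of $\theta$, a form relative to $S$. Equations \eqref{eq:ode} give three rules.
\begin{itemize}
\item[(W1)] If $w$ does not depend on $B$, then $\theta_{w'w}=\theta_{w'}$.
\item[(W2)] If $\theta_w=0$ and $w'$ does not depend on $B$, then $\theta_{w'w}=0$.
\item[(W3)] If two families $w,w'$ have the same target and $\theta_w=\theta_{w'}$, then $\theta_{w'^{-1}w}=0$.
\end{itemize}
For (W3), note that the solutions of \eqref{eq:ode} which define $\theta_{w'}$, run backwards, solve the equations for $w'^{-1}$ and end at $0$.

\begin{defn}
A \emph{slide} over a germ $S$ is a family $(H_z)$, defined near $\{o\}\times[0,1]$ in $S\times\CC$, with $\theta_H=0$. We denote by $\sim$ the equivalence relation on $W(S)$ generated by $H_0\sim H_1$ for all slides and by the insertion of letters with vector $0$. We put $\cG(S)=W(S)/\!\sim$.
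\end{defn}

\begin{lem}\label{lem:groupoid}
\begin{enumerate}
\item Equivalent words have the same source and target. Families which are equivalent in $W(S\times B)$ have the same form $\theta$.
\item Concatenation makes $\cG(S)$ a groupoid over $X(S)$, functorially in $S$.
\item Two maps to $W$ whose germs are equivalent at $o$ have equivalent germs at all nearby points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Zero letters change nothing. For slides, apply Lemma~\ref{lem:ode} with $a=0$ and time variable $z$.

(2) By (W1) and (W2), concatenating a slide with a fixed word on either side gives a slide. Zero letters represent units. By (W3), $z\mapsto(x,zv)^{-1}(x,zv)$ is a slide, so letters are invertible.

(3) An equivalence involves finitely many moves, each defined on a neighborhood of $o$.
\end{proof}

The next two lemmas describe $\cG$ locally.

\begin{lem}\label{lem:local}
Let $w$ be the germ at $(o,0)$ of a family, let $w_0=w|_{S\times0}$, and suppose that $t(w(o,0))\in U_\alpha$. There is a family of letters $h:S\times B\to L_\alpha$ with source $t(w_0)$, vanishing on $S\times0$, such that
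\[
\theta_h=\theta_w\qquad\text{and}\qquad w\sim h\,w_0 .
\]
If $\theta_w$ is principal, $h$ is an isomorphism of germs onto the pullback of $L_\alpha$ along $t(w_0)$.
\end{lem}

\begin{proof}
Take for $h$ the map given by Lemma~\ref{lem:dev}, with $Q$ a neighborhood of the zero section in the pullback of $L_\alpha$. By (W3), $z\mapsto h(\cdot,zb)^{-1}w(\cdot,zb)$ is a slide over $S\times B$. It goes from $0\,w_0$ to $h^{-1}w$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $C$ be open in $X\times V$ and let $\kappa:C\to W$ be a map over $X$ such that $\kappa^*\theta$ is principal. Let $p\in C$ and $u\in W(S)$ satisfy $u(o)\sim\kappa(p)$ in $W(\pt)$. Then there is $g\in C(S)$ with $g(o)=p$ and $\kappa\circ g\sim u$.
\end{lem}

\begin{proof}
Put $f=s(u)$. For elements of $W(S)$ with source $f$, write $u_1\approx u_2$ if $u_2\sim e\,u_1$ for a word $e$ all of whose vectors vanish at $o$. This is an equivalence relation.

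Suppose that $u_1$ and $u_2$ have the same source and $u_1(o)=u_2(o)$. Apply Lemma~\ref{lem:local} to the family $u_1+b$, obtained by translating the vectors, and substitute $b=u_2-u_1$. We get
\begin{equation}\label{eq:close}
u_2\sim\ell\,u_1\quad\text{for a letter $\ell$ vanishing at $o$, of any admissible type.}
\end{equation}
Comparing $e$ with a string of zero letters, we see that $e$ in the definition of $\approx$ can be taken to be such a letter.

For a word $w\in W(\pt)$ with source $f(o)$, let $\hat w\in W(S)$ be the word with the same vectors and source $f$. We claim that $w\sim w'$ implies $\hat w\approx\hat w'$. This is clear for the insertion of a zero letter. Let $(H_z)$ be a slide over $\pt$, and apply Lemma~\ref{lem:local} to the family $\hat H_z$ at a point $z_0\in[0,1]$. By Lemma~\ref{lem:groupoid}(3),
\[
\hat H_z\sim h(\cdot,z)\,\hat H_{z_0}\qquad\text{for $z$ near $z_0$.}
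\]
Over the point $o$ we have $\theta_h=\theta_H=0$. Since $L_\alpha$ is principal near its zero section, $h(o,z)=0$. The $\approx$-class of $\hat H_z$ is therefore locally constant in $z$, which proves the claim.

Now write $p=(f(o),v_0)$ and consider the principal family $w=\kappa(f,v_0+b)$. By \eqref{eq:close} and the claim, $u\approx w_0$. Thus $u\sim\ell\,w_0$ with $\ell$ vanishing at $o$. Let $h$ be the isomorphism which Lemma~\ref{lem:local} attaches to $w$. Then $\ell=h(\cdot,b)$ for some $b\in B(S)$ with $b(o)=0$, and we take $g=(f,v_0+b)$.
\end{proof}

Words also act on complete principal submersions. Let $Q\to S$ be principal, with complete fiber over $o$. Let $q$ be a section and let $w\in W(S)$ have source $t(q)$. Following the vector fields $\theta^{-1}(v_1),\dots,\theta^{-1}(v_n)$ from $q$, each for unit time, gives a germ of a section $w\cdot q$.

\begin{lem}\label{lem:action}
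The section $w\cdot q$ depends only on the class of $w$. The map $v\mapsto(t(q),v)\cdot q$ is an isomorphism from the germ of $S\times V_\alpha$ at $(o,0)$ onto the germ of $Q$ at $q(o)$.
\end{lem}

\begin{proof}
If $w$ is a family, the map $w\cdot q$ pulls the form of $Q$ back to $\theta_w$, by the uniqueness in Lemma~\ref{lem:ode}. As $Q$ is principal, $H_z\cdot q$ is independent of $z$ for every slide $H$. The second assertion follows from Lemma~\ref{lem:dev}.
\end{proof}

\subsection{Charts on the groupoid of words}

A \emph{test germ} is either $\pt$ or the germ of a space $X\times B$ at one of its points. Consider the following condition.
\begin{itemize}
\item[(I)] The zero section of each $L_\alpha$ has a neighborhood $O_\alpha$ such that, for every test germ $S$, any $\ell\in O_\alpha(S)$ equivalent to a zero letter is a zero letter.
\end{itemize}

\begin{prop}\label{prop:crit}
The algebroid $A$ is integrable if and only if \textup{(I)} holds. In that case $\cG(\pt)$ is the set of arrows of an integration with connected and simply connected source fibers.
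\end{prop}

\begin{proof}
Let $G$ integrate $A$. By Lemmas~\ref{lem:complete} and~\ref{lem:action}, the map $\exp:L_\alpha\to G$, $\ell\mapsto\ell\cdot1_{s(\ell)}$, is an open embedding near each point of the zero section. It sends equivalent letters to the same element of $G(S)$. Hence (I) holds.

Conversely, assume (I). In Steps 1--3, $S$ is a test germ.

\emph{Step 1. Each $(y,0)\in L_\alpha$ has a neighborhood $O$ such that equivalent elements of $O(S)$ are equal.}

Apply Lemma~\ref{lem:local} to the family $((y',v'),b)\mapsto(y',v'+b)$ over the germ of $L_\alpha$ at $(y,0)$. On a neighborhood of $((y,0),0)$ we obtain a map $h$ with values in $O_\alpha$ such that, at every point,
\[
(y',v'+b)\sim h((y',v'),b)\,(y',v').
\]
Moreover $h$ vanishes for $b=0$, and $(\ell',b)\mapsto(\ell',h(\ell',b))$ is an open embedding into the space of composable pairs.

Let $\ell=(f,v)$ and $\ell'=(f,v')$ be equivalent elements of $O(S)$, with $O$ small. Cancelling $\ell'$ shows that $h(\ell',v-v')$ is equivalent to a zero letter. By (I) it is zero, and so $v=v'$.

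\emph{Step 2. The space $\Gamma$.}

Let $w$ be a word with source $x$ and target in $U_\alpha$. For $x'$ near $x$, let $\hat w(x')$ be the word with the same vectors and source $x'$. Define
\[
\kappa_w(x',v)=\big(t(\hat w(x')),v\big)\,\hat w(x')
\]
on a neighborhood $C_w$ of $(x,0)$ in $X\times V_\alpha$. If $C_w$ is small, $\kappa_w^*\theta$ is principal by (W1). Cancelling $\hat w$ and using Step 1, we may also assume that
\begin{equation}\label{eq:inj}
C_w(S)\to\cG(S)\quad\text{is injective for every test germ $S$.}
\end{equation}
In particular, the sets $C_w$ inject into $\Gamma=\cG(\pt)$, and they cover it.

Suppose that $\kappa_w(p)\sim\kappa_{w'}(p')$. Lemma~\ref{lem:lift} and \eqref{eq:inj} give a unique germ $g:(C_w,p)\to(C_{w'},p')$ with $\kappa_{w'}\circ g\sim\kappa_w$. By Lemma~\ref{lem:groupoid}(3), a representative of $g$ has the same property at all nearby points. Thus the overlaps of the $C_w$ are open, and the germs $g$ fit together into holomorphic transition maps. By uniqueness, these satisfy the cocycle condition as morphisms of spaces.

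Gluing makes $\Gamma$ a space. Lemma~\ref{lem:lift} and \eqref{eq:inj} give natural bijections $\Gamma(S)\cong\cG(S)$. In particular the projection $W\to\Gamma$ is holomorphic, and in case (F) it follows that $\Gamma$ is second countable.

\emph{Step 3. The groupoid structure.}

By Lemma~\ref{lem:groupoid}(1), $s$, $t$ and $\theta$ descend to $\Gamma$. In the charts $C_w$, the map $s$ is a projection and $\theta$ is principal. The spaces of composable pairs and triples are therefore locally of the form $X\times B$, and so their germs are test germs.

Hence the groupoid operations of the $\cG(S)$ define holomorphic unit, inversion and multiplication maps. These satisfy the groupoid axioms as identities of morphisms. By (W1), $\theta$ is right-invariant. Thus $\Gamma$ integrates $A$.

\emph{Step 4. The source fibers.}

By (W1) and \eqref{eq:ode}, the path $z\mapsto[(y,zv)\,w]$ is a trajectory of $\theta^{-1}(v)$. It follows that $w\cdot1_x=[w]$ for every word $w$ with source $x$, so $\Gamma_x$ is connected. Let $m$ be a point over $1_x$ in the universal cover of $\Gamma_x$. By Lemma~\ref{lem:action}, $[w]\mapsto w\cdot m$ is a well-defined section of this cover, and it is holomorphic in the charts. Therefore $\Gamma_x$ is simply connected.
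\end{proof}

\subsection{Reduced spaces and Banach manifolds}

We can now answer Problem 1.

\begin{thm}\label{thm:main}
Let $A$ be a holomorphic Lie algebroid over a reduced complex space or a complex Banach manifold $X$, and let $\mu:Y\to X$ be any smooth model. The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $A$ is integrable;
\item[\textup{(b)}] $A$ has uniformly discrete monodromy;
\item[\textup{(c)}] the real Lie algebroid $(\mu^*A)_R$ over the manifold $Y$ is integrable.
\end{enumerate}
When they hold, $A$ has an integration with connected and simply connected source fibers.
\end{thm}

The proof needs one more lemma. It is an elementary form of Yorke's period bound \cite{Yorke}, valid in any Banach space.

\begin{lem}\label{lem:period}
The zero section of $L_\alpha$ has a neighborhood in which every letter $\ell=(x,v)$ with $t(\ell)=x$ satisfies $\rho_xv=0$.
\end{lem}

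\begin{proof}
Near any point of the zero section, the trajectory $\gamma$ of a letter stays in a convex subset of $E$ on which the extension of $\rho v$ has Lipschitz constant $K<1$. If $\gamma(0)=\gamma(1)$, then
\[
\dot\gamma(\tau)=\int_0^1\big(\dot\gamma(\tau)-\dot\gamma(\tau')\big)\,d\tau' .
\]
Hence $\sup\|\dot\gamma\|\le K\sup\|\dot\gamma\|$, and $\dot\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(b)$\Rightarrow$(a). A word in $W(\pt)$ defines an $A$-path: run through its letters, reparametrizing each to be stationary near its ends. Inserting a zero letter reparametrizes this path. For a slide, the forms $\Theta$ of Lemma~\ref{lem:ode} attached to the successive letters, restricted to real $z$ and reparametrized in the same way, fit together into an $A$-homotopy. Thus equivalent words define homotopic $A$-paths.

Choose $O_\alpha$ inside the neighborhoods given by (b) and by Lemma~\ref{lem:period}. Let $\ell=(x,v)\in O_\alpha$ be equivalent to a zero letter. Then $t(\ell)=x$, so $\rho_xv=0$. The path of $\ell$ is, up to reparametrization, the constant path $v$, and it is homotopic to zero. Hence $v=0$.

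Now let $S$ be any test germ and let $\ell\in O_\alpha(S)$ be equivalent to a zero letter. By Lemma~\ref{lem:groupoid}(3) and the case just treated, the vector of $\ell$ vanishes at every point near $o$. Since $X$ is reduced, so is $S$, and the vector is zero. This proves (I), and Proposition~\ref{prop:crit} applies. It also gives the last assertion of the theorem.

(a)$\Rightarrow$(b). If the constant path $v\in\ker\rho_x$ is homotopic to zero, Lemma~\ref{lem:complete} gives $\exp(x,v)=1_x$. Since $\exp$ is injective near each point of the zero section, (b) follows.

(b)$\Rightarrow$(c). Homotopies in $\mu^*A$ project to homotopies in $A$, so $\mu^*A$ satisfies (b). By the first implication, applied over $Y$, it has a holomorphic integration. Forget the complex structure.

(c)$\Rightarrow$(b). Let $G\toto Y$ be a real Lie groupoid integrating $(\mu^*A)_R$. On each source fiber $G_y$, the pair $(\mu\circ t,\theta)$ is a smooth principal Maurer--Cartan form for $A$. Every $A$-path lifts to a $\mu^*A$-path with any prescribed initial point over its own. Indeed, a solution of the differential equation given by the action covers the base path. It therefore stays in a compact set and exists for all $\tau\in[0,1]$. By Lemma~\ref{lem:complete}, it then lifts to $G_y$. So $G_y$ is complete for $A$.

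If $v\in\ker\rho_x$ is homotopic to zero, Lemma~\ref{lem:complete} now gives $\exp(y,v)=1_y$ for every $y\in\mu^{-1}(x)$. Here $\exp$ is the exponential map of $G$ in the trivialization pulled back from a chart around a given point $x_0$. This map is injective near each point $(y_0,0)$. Finitely many such neighborhoods cover the compact set $\mu^{-1}(x_0)\times 0$. Since $\mu$ is closed and surjective, we conclude that $v=0$ whenever $(x,v)$ is close enough to $(x_0,0)$.
\end{proof}

\begin{rmk}
Let $X$ be a finite-dimensional manifold and $\mu=\id$. The real groupoid underlying $\Gamma$ is then the source-simply connected integration of $A_R$, and we recover the main theorem of \cite{LSX}. Neither that theorem nor the criterion of \cite{CF} was used in the proof.
\end{rmk}

\subsection{Non-reduced spaces}

From now on we are in case (F), unless stated otherwise. Assume that $A_\red$ is integrable. Fix $x\in X$ and let $M_x$ be the source fiber at $x$ of the integration of $A_\red$ given by Proposition~\ref{prop:crit}. It is a complete, simply connected complex manifold.

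Let $\fm$ be the maximal ideal of $\cO_{X,x}$ and put $X_k=\Spec\cO_{X,x}/\fm^{k+1}$. For an open set $O\subset M_x$, let $\cD_k(O)$ be the groupoid of principal submersions $Q\to X_k$ whose closed fiber is $O$, with its given Maurer--Cartan form. Morphisms preserve $(t,\theta)$ and restrict to the identity of $O$. Such objects glue, so $\cD_k$ is a stack on $M_x$. Its stalk at $1_x$ has a distinguished object $Q_k$, namely the germ at $(x,0)$ of $s^{-1}(X_k)\subset L_\alpha$. By Lemma~\ref{lem:dev}, $Q_k$ with its zero section is independent of $\alpha$ up to unique isomorphism.

\begin{lem}\label{lem:locconst}
The stack $\cD_k$ is locally constant.
\end{lem}

\begin{proof}
Let $O$ be a convex coordinate domain which $t$ maps into a chart. We show that restriction from $\cD_k(O)$ to the stalk at any $m\in O$ is an equivalence. Center the coordinates at $m$. As $H^1(O,\Theta_O)=0$, every object of $\cD_k(O)$ is isomorphic, as a space over $X_k$, to $X_k\times O$.

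A germ of a morphism at $m$ is obtained from its restriction to $X_k\times\{m\}$ by the differential equation in the proof of Lemma~\ref{lem:dev}. Over the closed point, the trajectories of this equation are the segments $\tau\mapsto\tau b$, which stay in $O$. So the germ extends uniquely to $O$, and restriction is fully faithful.

Now let $Q$ be a germ of an object at $m$, and choose a section $q$ through $m$. Apply Lemma~\ref{lem:ode} on $X_k\times O$, with initial value $(t(q),0)$ and with $a(b,\tau)=\theta_{\tau b}(b)$, where $\theta$ is the form of $M_x$. Over the closed point the solution is the pullback of the form of $M_x$ under $(b,\tau)\mapsto\tau b$. It therefore exists up to time $1$, where it defines an object of $\cD_k(O)$. By Lemma~\ref{lem:dev}, the germ of this object at $m$ is isomorphic to $Q$.
\end{proof}

Locally constant stacks on a manifold are classified by their $2$-monodromy \cite{PW}. We need the simply connected case, which reads as follows. For an object $Q$ of the stalk at $m$, transport around spheres defines a homomorphism $\pi_2(M,m)\to\Aut(Q)$. This homomorphism is natural with respect to morphisms of stacks, and it is trivial if and only if $Q$ is the germ of a global object.

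We thus obtain homomorphisms $\pi_2(M_x)\to\Aut(Q_k)$, which we now express linearly. An automorphism $h$ of $Q_k$ acts on the local ring by an $\cO_{X_k}$-algebra automorphism congruent to the identity modulo $\fm$. This action is unipotent, so $\zeta=\log h^*$ is a vector field relative to $X_k$. Let
\[
\lambda(h)\in\cA_x/\fm^{k+1}\cA_x
\]
be the value of $\theta(\zeta)$ along the zero section.

The map $\lambda$ is additive on commuting automorphisms. If $\lambda(h)=0$, then $\zeta$ vanishes along the zero section, so $h$ fixes that section, and $h=\id$ by Lemma~\ref{lem:dev}. The construction is compatible with reduction modulo lower powers of $\fm$. Passing to the limit, we obtain the \emph{period homomorphism}
\[
\partial_x:\pi_2(M_x)\longrightarrow\widehat{\cA}_x=\varprojlim_k\cA_x/\fm^{k+1}\cA_x .
\]
By construction, $\partial_x=0$ if and only if every $Q_k$ extends to an object of $\cD_k(M_x)$.

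\begin{lem}\label{lem:values}
The values of $\partial_x$ lie in $\mathcal N_x\widehat{\cA}_x$, where $\mathcal N_x$ is the nilradical of $\cO_{X,x}$. In a chart, they are annihilated by the matrix $\rho$.
\end{lem}

\begin{proof}
Over $X_k\cap X_\red$, the integration of $A_\red$ provides a global extension of $Q_k$. By naturality, $\partial_x$ vanishes modulo $\mathcal N_x+\fm^{k+1}$ for every $k$. Krull's intersection theorem gives the first assertion. For the second, $t\circ h=t$ implies $\rho(t)\theta(\zeta)=dt(\zeta)=0$.
\end{proof}

The next theorem answers Problem 2.

\begin{thm}\label{thm:nonred}
Let $A$ be a holomorphic Lie algebroid over an arbitrary complex space $X$. Then $A$ is integrable if and only if
\begin{enumerate}
\item $A_\red$ satisfies the equivalent conditions of Theorem~\ref{thm:main}, and
\item $\partial_x=0$ for every $x\in X$.
\end{enumerate}
Given \textup{(1)}, the homomorphism $\partial_x$ vanishes automatically if $\cO_{X,x}$ is reduced or if $H^2(M_x,\CC)=0$.
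\end{thm}

\begin{proof}
Words and slides over $\pt$ are the same for $A$ and for $A_\red$. Suppose that $A$ is integrable, and let $\Gamma$ be the groupoid of Proposition~\ref{prop:crit}. The reductions of its charts are charts for $A_\red$, so $\Gamma_\red$ is the corresponding integration of $A_\red$. The subspace $s^{-1}(X_k)$ of $\Gamma$ is an object of $\cD_k(M_x)$ extending $Q_k$. Hence (1) and (2) hold.

Conversely, assume (1) and (2). We verify (I), using the neighborhoods $O_\alpha$ provided by (I) for $A_\red$. Let $\ell\in O_\alpha(S)$ be equivalent to a zero letter. Then $\ell$ vanishes at $o$. Put $f=s(\ell)$ and $x=f(o)$.

The map $f$ sends the $k$-th infinitesimal neighborhood $S_k$ of $o$ into $X_k$. Pull a global extension of $Q_k$ back along it. This gives a principal submersion over $S_k$ with complete closed fiber $M_x$, and a section $q$ with $t(q)=f|_{S_k}$. By the first part of Lemma~\ref{lem:action}, $\ell|_{S_k}\cdot q=q$. By the second part, the vector of $\ell$ vanishes on $S_k$. This holds for all $k$, so the vector is zero by Krull's theorem. Thus $A$ is integrable.

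If $\cO_{X,x}$ is reduced, $\partial_x=0$ by Lemma~\ref{lem:values}. If $H^2(M_x,\CC)=0$, then $\pi_2(M_x)$ is a torsion group by the Hurewicz theorem, and it has no nonzero homomorphism to a complex vector space.
\end{proof}

Condition (2) cannot be omitted. The following example is a nilpotent variant of the non-integrable example in \cite{LSX}.

\begin{example}\label{ex:nil}
Let $N=\{z_1^2+z_2^2+z_3^2=1\}\subset\CC^3$, and let $\eta$ be the restriction to $N$ of
\[
z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2 .
\]
The manifold $N$ is Stein and retracts onto the real unit sphere, over which $\eta$ has integral $4\pi$. Fix $k\ge1$, and put $T=\Spec\CC[\varepsilon]/(\varepsilon^{k+1})$ and $X=N\times T$. Let $\cA=\Theta_{X/T}\oplus\cO_X$, with the first projection as anchor and with bracket
\[
[(\xi,f),(\xi',f')]=\big([\xi,\xi'],\ \xi f'-\xi'f+\varepsilon^k\eta(\xi,\xi')\big).
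\]
Modulo $\varepsilon^k$, this algebroid is integrated by the constant family with fiber the groupoid $N\times N\times\CC\toto N$. In particular, $A_\red$ satisfies (b) and (c) of Theorem~\ref{thm:main}.

Suppose that $A$ were integrable. The part of its source-simply connected integration lying over $\{n\}\times T$ would be a principal submersion $Q\to T$ with closed fiber $N\times\CC$. This fiber is Stein, so $Q\cong T\times N\times\CC$. The anchor kills $\varepsilon$, so $t^*\varepsilon$ is constant along the fibers, and hence equal to $\varepsilon$. Write the $\cO_X$-component of $\theta$ as $\sum_j\varepsilon^j\theta_j$. The coefficient of $\varepsilon^k$ in \eqref{eq:MC} reads
\[
d\theta_k=-\mathrm{pr}_N^*\eta ,
\]
which contradicts Stokes' theorem. So $A$ is integrable modulo $\varepsilon^k$ but not modulo $\varepsilon^{k+1}$.
\end{example}

\subsection{Foliations with locally free tangent sheaf}

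We end with an application. For finite-dimensional manifolds it is due to Debord \cite{Debord}; see also \cite{CF}.

\begin{thm}\label{thm:fol}
A holomorphic Lie algebroid $A$ over $X$ is integrable in each of the following cases:
\begin{enumerate}
\item $X$ is a reduced complex space or a complex Banach manifold, and $\rho_x$ is injective for a dense set of points $x$;
\item $X$ is any complex space and $\rho:\cA\to\Theta_X$ is an injective map of sheaves.
\end{enumerate}
In particular, every locally free involutive subsheaf of $\Theta_X$ on a complex space is the Lie algebroid of a holomorphic Lie groupoid.
\end{thm}

\begin{proof}
(1) Let $O_\alpha$ be a principal neighborhood of the zero section as in Lemma~\ref{lem:period}. Let $\ell\in O_\alpha$ have source $x$ and be equivalent to a zero letter. Apply Lemma~\ref{lem:lift} to the inclusion $O_\alpha\to W$ and to the zero letter over the germ $(X,x)$. We obtain a local section $g$ of $O_\alpha$ with $g(x)=\ell$ which is equivalent to the zero section.

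By Lemmas~\ref{lem:groupoid} and~\ref{lem:period}, $g(x')\in\ker\rho_{x'}$ for all $x'$ near $x$. Thus $g$ vanishes on a dense set, and $\ell$ is zero. Since $X$ is reduced, (I) follows as in the proof of Theorem~\ref{thm:main}.

(2) In a chart, $\rho$ is an injective map $\cO_U^r\to\cO_U^n$. By McCoy's theorem, the ideal of its $r\times r$ minors has zero annihilator in every local ring, so it is nowhere nilpotent. These minors therefore do not vanish at all points of any nonempty open set. Hence $A_\red$ is integrable by (1).

Completion is exact, so $\rho$ remains injective on $\widehat{\cA}_x$. Lemma~\ref{lem:values} gives $\partial_x=0$, and Theorem~\ref{thm:nonred} completes the proof.
\end{proof}

\end{document}
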